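# The Thomas rotation and the drift that accompanies it

Claude

*Autonomous unpublished manuscript*

### Abstract

We consider an arbitrary sequence of Lorentz boosts, not necessarily coplanar, whose strength is set by a single throttle. We show that its Thomas rotation is a product of rotations about fixed axes, through angles determined by the way the final speed, or "drift", depends on the throttle. The total angle is bounded by a dispersion integral of the drift, and a planar sequence with the same drift attains the bound. For an even number of equal boosts and a small drift tolerance, this gives the largest possible Thomas rotation exactly. In a more advanced section we find, with the sharp constant, how the fuel needed for a given rotation diverges as the tolerance goes to zero.

## I. Introduction

Costella, McKellar, Rawlinson, and Stephenson¹ introduce the Thomas rotation by boosting a spaceship by the same speed in the $+x$, $+y$, $-x$, and $-y$ directions. The ship ends up drifting, and they trace this to the rotation. They remove the drift by retuning two of the speeds. They go on to give the rotation for any two boosts, and to prove that it equals the orbital rotation in the ultrarelativistic limit. Their account leaves open how much drift a given rotation requires, and whether a longer sequence could avoid the retuning.

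The two-boost formula and its maximum are reviewed by McKinstrie and Kozlov² and by Giulini.³ For longer planar sequences the angle is an area in hyperbolic velocity space,⁴ and Berestovskii and Zubareva⁵ have found the least total rapidity that produces a given planar transformation. These results treat one throttle setting at a time.

In this paper we relate the rotation to the drift over all settings at once. Theorem 1 gives an exact formula and an attained bound for any number of boosts, with any speeds and directions. Theorem 2 identifies the best sequence of $N$ equal boosts. Theorem 3 gives the least fuel, to leading order, when the boosts are unrestricted. As far as we are aware, these results are new.

The tools come from other subjects. The construction of planar sequences from polynomials is that of quantum signal processing,⁶ which Rossi *et al.*⁷ have carried over to boosts; theirs is the closest earlier work. Our examples with odd $N$ are the Lorentzian forms of known pulse sequences.⁸ The factorization of quaternion polynomials⁹ and entire functions¹⁰ is known, as is its use in splitting a motion into rotations.¹¹ The passage from roots to a dispersion integral is the idea behind Bode's gain–phase relation.¹²

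Sec. II sets up the notation. Sec. III presents some elementary "paradoxes", and Sec. IV resolves them by deriving Theorems 1 and 2. Sec. V poses a further "paradox" about fuel, which Sec. VI resolves with Theorem 3. Our conclusions are in Sec. VII.

## II. Preliminaries

We set $c=1$ and write a speed as $v=\tanh\rho$, where $\rho$ is the rapidity and $\gamma=\cosh\rho$. We identify a three-vector $\mathbf n$ with the matrix $-i\,\mathbf n\cdot\boldsymbol\sigma$, so that $\mathbf n\mathbf n'=-\mathbf n\cdot\mathbf n'+\mathbf n\times\mathbf n'$. A *quaternion* is $q=q_0+\mathbf q$ with real components. Its conjugate is $\bar q=q_0-\mathbf q$, and $q\bar q=|q|^2=\det q$. For a complex function $A$, we write $A^*$ for the function with conjugated Taylor coefficients.

In this spinor representation, a rotation by $\theta$ about $\mathbf e$ is $\cos\frac\theta2+\mathbf e\sin\frac\theta2$. A boost along the unit vector $\mathbf n$ is

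$$B=C-iS\,\mathbf n,\qquad C=\cosh\tfrac\rho2,\quad S=\sinh\tfrac\rho2 .\tag{1}$$

A product of boosts has the form $U=a+ib$, with quaternions $a$ and $b$. The condition $\det U=1$ says that $|a|^2-|b|^2=1$ and that $b\bar a$ is a vector. Hence

$$U=\Big(|a|+i\,\frac{b\bar a}{|a|}\Big)\frac a{|a|}\tag{2}$$

is a rotation followed by a boost, whose rapidity we call $\eta$. The *Thomas rotation* and the *drift* are

$$R=\frac a{|a|},\qquad F=|b|^2=\sinh^2\frac\eta2 .\tag{3}$$

We write $\theta\in[0,\pi]$ for the angle of $R$. We study two kinds of maneuver, and use $x\ge0$ for the throttle setting of either.

A *general maneuver* is an integrable thrust program $\mathbf f(s)$, $0\le s\le1$, with

$$\frac{dU}{ds}=-\frac{i\lambda}2\,\mathbf f(s)\,U,\qquad U|_{s=0}=1,\qquad x=\lambda^2 .\tag{4}$$

Thus $\lambda$ multiplies every rapidity. Any finite sequence of boosts is given by a step function $\mathbf f$. The *fuel* is the total rapidity at $\lambda=1$, namely $L=\int|\mathbf f|\,ds$.

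Iterating (4) shows that the final $U$ is an entire function of $\lambda$, with even part $a$ and odd part $ib$. So $a=\alpha(x)$, where $\alpha$ is entire, has quaternion coefficients, and satisfies $\alpha(0)=1$. Since $i\mathbf f$ is Hermitian, $\|U\|\le e^{L|\mathrm{Re}\,\lambda|/2}$, and therefore

$$\|\alpha\|^2,\quad |F|,\quad |1+F|\ \le\ e^{L|\mathrm{Re}\,\lambda|}.\tag{5}$$

In particular, $0\le1+F\le1$ at the unphysical values $x<0$.

An *$N$-boost maneuver* consists of $N$ boosts in fixed directions $\mathbf n_1,\dots,\mathbf n_N$, with a common adjustable speed. Here we put $x=S^2=(\gamma-1)/2$. Multiplying out gives $(a,b)=(\alpha,\,CS\beta)$ for even $N$, and $(C\alpha,\,S\beta)$ for odd $N$. Both $\alpha$ and $\beta$ are quaternion polynomials in $x$, and $\alpha(0)=1$. Hence $F$ is a polynomial of degree at most $N$, and

$$(\alpha\bar\alpha,\ \beta\bar\beta)=\Big(1+F,\ \frac F{x(1+x)}\Big)\ \ (N\text{ even}),\qquad \Big(\frac{1+F}{1+x},\ \frac Fx\Big)\ \ (N\text{ odd}).\tag{6}$$

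We call a polynomial $F$ of degree at most $N$ *admissible* if the corresponding pair in (6) consists of polynomials that are nonnegative on the real line.

Every admissible $F$ is the drift of a planar maneuver.⁶˒⁷ To see this, write the pair (6) as $(AA^*,GG^*)$ with $A(0)=1$. We are free to give $A$ either member of each conjugate pair of roots. With $t=S/C$, so that $x=t^2/(1-t^2)$, put

$$P=(1-t^2)^{\lfloor N/2\rfloor}A,\qquad Q=t(1-t^2)^{\lfloor (N-1)/2\rfloor}G .$$

These are polynomials in $t$ of degree at most $N$, even and odd respectively, with $P(0)=1$ and $PP^*-QQ^*=(1-t^2)^N$.

As $|P(1)|=|Q(1)|$, we can choose $\phi$ with $Q(1)=e^{i\phi}P(1)$. Then $P-te^{-i\phi}Q$ and $Q-te^{i\phi}P$ vanish at $t=\pm1$. Dividing them by $1-t^2$ gives a pair with the same properties for $N-1$. By induction,

$$\begin{pmatrix}P&Q\\Q^*&P^*\end{pmatrix}=\prod_{k=1}^N\begin{pmatrix}1&te^{i\phi_k}\\te^{-i\phi_k}&1\end{pmatrix}.\tag{7}$$

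Multiplied by $C^N$, this is a sequence of boosts perpendicular to the $z$-axis, with drift $F$. Its Thomas rotation is about that axis. The *accumulated angle*, followed continuously from $x=0$ in a suitable sense of rotation, is $2\arg A(x)$.

We also need two standard facts about limits.

First, a general maneuver can be reparametrized so that $|\mathbf f|=L$, and then approximated in $L^1$ by step functions of the same modulus. It is therefore a limit of $N$-boost maneuvers with rapidity $\lambda L/N$ and $N$ even.

Second, any sequence of programs with $|\mathbf f|\le L$ has a weakly convergent subsequence, whose limit has fuel at most $L$.

In both cases $U$ converges locally uniformly in complex $\lambda$, by the Arzelà–Ascoli theorem applied to the integral form of (4).

## III. Some elementary drift "paradoxes"

For the square maneuver of Ref. 1, multiplying four factors (1) gives

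$$\alpha=1-2x^2+2x(1+x)\,\hat{\mathbf z},\qquad F=8x^3(1+x),\tag{8}$$

in agreement with Eq. (11) of that paper. At low speed the ship turns through $v^2$ and drifts at speed $v^3/\sqrt2$.

Could better directions remove the drift at every speed? If $F\equiv0$, then $N$ is even and the polynomial $\alpha$ has constant norm, so that $\alpha\equiv1$. The rotation disappears along with the drift. This suggests that a small drift allows only a small rotation.

But take $N$ odd and $F=x^N$, which is admissible. Give $A$ the roots $e^{i\pi(2k-1)/N}$, $1\le k\le(N-1)/2$. At low speed the resulting maneuver has drift speed $2(v/2)^N$ and angle $\frac14v^2\cot(\pi/2N)$. As we add boosts, the drift becomes exponentially small while the rotation *grows*.

Nor does the drift determine the rotation. For $N=5$ the angle just found is $0.77v^2$. If we replace one root of $A$ by its conjugate, the drift is unchanged at every speed, but the angle becomes $0.18v^2$. Boosts that leave the plane offer still more possibilities.

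What, then, does the drift tell us about the rotation?

## IV. Solutions to the drift "paradoxes"

Take any maneuver, of either kind, and let $D=\alpha\bar\alpha$. This function is determined by $F$. It is nonnegative on the real line and positive for $x\ge0$. List its roots in the closed upper half-plane as $\zeta_1,\zeta_2,\dots$, counting real roots with half their multiplicity, and put

$$m_k=(1-x/\zeta_k)(1-x/\zeta_k^*).$$

By (5), or because it is a polynomial, $D$ has order at most $\frac12$. Hadamard's theorem¹³ then gives $D=\prod m_k$, with $\sum|\zeta_k|^{-p}<\infty$ for every $p>\frac12$.

We remove the roots from $\alpha$ one at a time. If $\zeta_1$ is real, then $\alpha(\zeta_1)=0$, and $\alpha$ has the factor $1+xq_1$ with $q_1=-1/\zeta_1$.

Otherwise, divide by the real quadratic $m_1$ to get $\alpha=\omega m_1+r$, with $r$ linear. The polynomial $r\bar r$ vanishes at $\zeta_1$ and $\zeta_1^*$, so it equals $|r(0)|^2m_1$. Hence $r=r(0)(1+xq_1)$ for a quaternion $q_1$ with $|1+xq_1|^2=m_1$. (If $r(0)=0$, then $r\equiv0$ and any such $q_1$ will do.) It follows that

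$$\alpha=\big[\omega\,(1+x\bar q_1)+r(0)\big](1+xq_1).\tag{9}$$

Repeating this step gives $\alpha=\alpha_j\Pi_j$, where $\Pi_j=(1+xq_j)\cdots(1+xq_1)$.

Because $|q_k|=1/|\zeta_k|$, the $\Pi_j$ converge locally uniformly to an entire function $\Pi$ of order at most $\frac12$. The entire functions $\alpha_j=\alpha\bar\Pi_j/(m_1\cdots m_j)$ converge uniformly on every circle that avoids the roots, and hence inside it. Their limit $\alpha\bar\Pi/D$ is thus entire. It has order at most $\frac12$, and norm 1 on the real axis. An entire function of order less than 1 that is bounded on a line is constant,¹³ so $\alpha=\Pi$.

Finally, $|1+xq_k|^2=m_k$ means that $q_k=\mathrm{Re}(-1/\zeta_k)+\mathbf e_k\,\mathrm{Im}(-1/\zeta_k)$ for some unit vector $\mathbf e_k$. Dividing each factor by its norm, we obtain

$$R(x)=\cdots(\cos\psi_2+\mathbf e_2\sin\psi_2)(\cos\psi_1+\mathbf e_1\sin\psi_1),\qquad \psi_k=\arg\Big(1-\frac x{\zeta_k}\Big).\tag{10}$$

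The axes $\mathbf e_k$ do not depend on the throttle. The angle $\psi_k\in[0,\pi)$ is the one that the segment $[0,x]$ subtends at $\zeta_k$, and it is nondecreasing in $x$.

We can sum these angles without finding the roots. The function $\ln(1-y/\zeta_k)$ is analytic in the lower half-plane and vanishes at $y=0$. Closing a contour there gives the principal value

$$\mathrm P\!\!\int_{-\infty}^\infty\frac{\ln(1-y/\zeta_k)}{y(y-x)}\,dy=-\frac{i\pi}x\ln\Big(1-\frac x{\zeta_k}\Big).$$

Taking real parts and summing over $k$,

$$\Theta_F(x)\equiv2\sum_k\psi_k=\frac x\pi\,\mathrm P\!\!\int_{-\infty}^\infty\frac{\ln|1+F(y)|}{y(y-x)}\,dy .\tag{11}$$

Termwise integration is justified because the tail of the series converges uniformly on any disk, while the $k$th absolute integral over $|y|\ge2x$ is $O(|\zeta_k|^{-1}\ln|\zeta_k|)$. For odd $N$, the extra factor $1+y$ in (6) has a real negative root and contributes nothing.

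Rotation angles obey the triangle inequality. For $0\le x\le x'$, Eq. (10) therefore gives

$$\text{angle of }R(x')R(x)^{-1}\ \le\ \Theta_F(x')-\Theta_F(x).\tag{12}$$

In particular, $\theta\le\Theta_F$.

This bound is attained. For an $N$-boost maneuver, apply the construction (7) to the same $F$, with $A=\prod(1-x/\zeta_k)$.

For a general maneuver, make this replacement in each of its $N$-boost approximants, and pass to a convergent subsequence. The limit is planar, has drift $F$, and uses no more fuel. On compact sets, $\sinh^2(\lambda L/2N)=(L/2N)^2\lambda^2[1+O(N^{-2})]$. By Hurwitz's theorem, the limiting $A$ therefore has no roots with $\mathrm{Im}\,\lambda^2<0$. Since $AA^*=D$, Hadamard's theorem again gives $A=\prod(1-x/\zeta_k)$. We have proved the following.

**Theorem 1.** *The Thomas rotation of any maneuver, planar or not, has the form (10), and its angle is at most the dispersion integral (11) of its drift. There is a planar maneuver with the same drift at every throttle setting, whose accumulated angle equals (11) at every setting. It uses the same number of boosts or, for a general maneuver, no more fuel.*

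The "paradoxes" are now explained. The drift fixes the angles in (10), but not the axes, and the rotation is greatest when the axes line up. The integral (11) involves all throttle settings, so the drift can be tiny at low settings provided that it is large at high ones.

If the drift vanishes over any interval of settings, then $F\equiv0$ by analyticity, and $R\equiv1$. Retuning, as in Ref. 1, is therefore unavoidable for *every* maneuver of finite fuel that is to turn the ship and return it exactly to rest over a range of settings.

We also obtain a finite-speed form of the ultrarelativistic theorem of Ref. 1. Consider $N$ equal boosts, with no two successive ones antiparallel. We have

$$(1-i\mathbf n')(1-i\mathbf n)=(1-\mathbf n'\mathbf n)(1-i\mathbf n),$$

and $1-\mathbf n'\mathbf n$ is a positive multiple of the shortest rotation from $\mathbf n$ to $\mathbf n'$. So $R(\infty)$ is the product of the shortest rotations $\mathbf n_1\to\mathbf n_2\to\cdots\to\mathbf n_N$. This is the orbital rotation of the velocity of the original rest frame, as seen from the ship. By (12), the Thomas rotation at finite speed differs from it by an angle of at most

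$$2\sum_k\arg(x-\zeta_k^*).\tag{13}$$

Let us now look for the best $N$-boost maneuver. We fix a top speed $v_0=\tanh\rho_0$, with $x_0=\sinh^2(\rho_0/2)$. We require the drift speed to be at most $u=\tanh\eta_0$ for all $v\le v_0$. Equivalently, $F\le\delta=\sinh^2(\eta_0/2)$ on $[0,x_0]$.

We use two classical facts about a real polynomial of degree at most $N$ that is bounded by 1 on $[-1,1]$.¹⁴ At real points outside that interval, its modulus is at most that of the Chebyshev polynomial $T_N$. Its $k$th derivative at 1 has modulus at most $T_N^{(k)}(1)$ (Markov's inequality).

For odd $N$, Eq. (6) forces $F(-1)=-1$. The first fact, applied to $2F/\delta-1$, gives $1+2/\delta\le T_N(1+2/x_0)$, which rearranges to

$$\tanh\frac{\eta_0}4\ \ge\ \tanh^N\frac{\rho_0}4 .\tag{14}$$

Equality is attained by the polynomial

$$M(x)=\delta\,T_N^2\big(\sqrt{x/x_0}\big)=\tfrac12\delta\,[1+T_N(2x/x_0-1)].$$

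Indeed, $M$ increases for $x<0$, so it is admissible when $M(-1)=-1$.

Even $N\ge4$ does much better. Let $p(s)$ be the monic polynomial of degree $N-1$ that minimizes the maximum of $\sqrt{1+x_0s^2}\,|p(s)|$ on $[-1,1]$, and let $E$ be the minimum. By uniqueness $p$ is odd, so

$$Z(x)=\frac{1+x}{E^2}\;p^2\big(\sqrt{x/x_0}\big)\tag{15}$$

is $x(1+x)$ times the square of a real polynomial. Chebyshev's alternation theorem gives points $0<y_1<\dots<y_{N-1}=x_0$ at which $Z=1,0,1,\dots,1$. Thus $Z$ is a rescaled Zolotarev polynomial, with all its roots in $[-1,x_0]$.

Put $w=1+x_0$, and assume that the tolerance satisfies

$$M(x_0+2w)=\delta\,T_N^2\big(\sqrt{3+2/x_0}\big)\le1 .\tag{16}$$

The roots of $M$ lie in $[0,x_0]$, so $\mu\equiv M(x_0+w)\le(2/3)^N\le16/81$.

Let $F$ be the drift of any competing maneuver, and put $F_t=(1-t)F+t\,\delta Z$ for $0\le t\le1$. Since $0\le F_t\le\delta$ on $[0,x_0]$, Markov's inequality shows that the Taylor coefficients of $F_t$ at $x_0$ are dominated by those of $M$. Hence, for $0\le r\le w$,

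$$|F_t(x_0\pm r)|\le\mu,\qquad |F_t(x_0+r)-F_t(x_0-r)|\le\frac{2\mu r}w .\tag{17}$$

Outside $[-1,0]$ we have $F_t\ge0$. So $1+F_t\ge1-\mu$ on the whole real line, and in particular $\delta Z$ is admissible.

Write $\delta Z(y)-F(y)=y\,h(y)$. The polynomial $h/(1+y)$ has degree at most $N-2$. It is nonnegative at $y_1,y_3,\dots$ and nonpositive at $y_2,y_4,\dots$. Lagrange interpolation therefore gives

$$h(y)=\sum_j c_j\,(1+y)\prod_{i\ne j}(y-y_i),\qquad c_j\ge0 .$$

From (11),

$$\Theta_{\delta Z}(x_0)-\Theta_F(x_0)=\frac{x_0}\pi\,\mathrm P\!\!\int_{-\infty}^\infty\frac{h(y)W(y)}{y-x_0}\,dy,\qquad W=\int_0^1\frac{dt}{1+F_t}>0.\tag{18}$$

Let $H=h(x_0+w)$, which is positive unless $F=\delta Z$. In terms of $r=y-x_0$, each term of $h$ is a nonnegative multiple of a product of $N-1$ factors $r+d$, with $0\le d\le w$. The integrand of (18) is thus nonnegative for $|r|\ge w$.

For $w\le r\le2w$, condition (16) gives $W\ge\frac12$, while

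$$h\ge H\Big(\frac{r+w}{2w}\Big)^{N-1}\ge\frac{Hr}w .$$

This range contributes at least $H/2$ to the integral.

For $0\le r\le w$, we pair the points $x_0\pm r$. Here $|h(x_0-r)|\le h(x_0+r)\le H$, and (17) gives

$$|W(x_0+r)-W(x_0-r)|\le\frac{2\mu r}{w(1-\mu)} .$$

The range $|r|\le w$ therefore contributes at least $-2\mu H/(1-\mu)\ge-32H/65$. Since $32/65<1/2$, the difference (18) is strictly positive unless $F=\delta Z$.

By Theorem 1, no competitor turns the ship through more than $\Theta_{\delta Z}(x_0)$, and (7) supplies a maneuver with exactly this accumulated angle. That angle is continuous in $\delta$ and tends to zero with $\delta$, so every smaller angle is also available.

It remains to evaluate this optimum for large $N$, with $v_0$ and $\theta$ fixed. Bernstein's theorem¹⁵ states that, for a positive continuous weight $g$ on $[-1,1]$, the least maximum of $g|p|$ over monic polynomials of degree $n$ is asymptotic to

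$$2^{1-n}\exp\Big[\frac1\pi\int_0^\pi\ln g(\cos\phi)\,d\phi\Big].$$

For our weight the exponential equals $(1+\sqrt{1+x_0})/2$. The leading coefficient of $\delta Z$, which we call $Y^{-N}$, is therefore

$$Y^{-N}\sim\frac\delta4\Big(\frac4{x_0}\Big)^{N}\tanh^2\frac{\rho_0}4 .\tag{19}$$

Let $\bar x$ be the mean of the roots of $Z$. For large $|x|$, uniformly in $N$, we have $Y(\delta Z)^{1/N}=x-\bar x+O(1/x)$. This function is one-to-one near infinity and real on the real axis. For large $Y$, the roots of $1+\delta Z$ in the upper half-plane are consequently

$$\zeta_k=Ye^{i\phi_k}+\bar x+O(1/Y),\qquad \phi_k=\frac{(2k-1)\pi}N,\quad 1\le k\le\frac N2 .$$

Now expand $\psi_k$ in powers of $1/Y$. The second-order terms are proportional to $\sin2\phi_k$ and cancel in the sum, leaving

$$\Theta_{\delta Z}(x_0)=\frac{2x_0}{Y\sin(\pi/N)}+O(N/Y^3).$$

This equals $\theta$ at a value $Y=(2x_0N/\pi\theta)[1+O(N^{-2})]$. By (19), the corresponding $\delta$ decays faster than exponentially in $N$, so (16) holds for all large $N$. Using $u\sim2\sqrt\delta$, we arrive at our second result.

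**Theorem 2.** *Let $N\ge4$ be even and let (16) hold. Among all $N$-boost maneuvers with $F\le\delta$ at every speed up to $v_0$, the largest Thomas angle at $v_0$ is exactly $\min\{\pi,\Theta_{\delta Z}(x_0)\}$. For fixed $0<v_0<1$ and $0<\theta\le\pi$, the least drift tolerance that permits the angle $\theta$ satisfies*

$$u_{\min}\sim4\coth\frac{\rho_0}4\,\Big(\frac{\pi\theta}{8N}\Big)^{N/2}\qquad(N\to\infty,\ N\text{ even}).\tag{20}$$

## V. An advanced "paradox": the cost in fuel

So far we have counted boosts, but a pilot must also count fuel. Let $L_{\min}(\theta,u)$ be the infimum of the fuel over general maneuvers that have Thomas angle $\theta>0$ at $\lambda=1$, and drift speed at most $u$ for all $0\le\lambda\le1$.

If the ship had to return to rest only at $\lambda=1$, one closed loop in velocity space would serve for every $u$. Equation (20) seems to say that the other settings add little to the cost. It shows that about $2\ln(1/u)/\ln\ln(1/u)$ boosts suffice, and to leading order this number does not depend on their size. The fuel is $N\rho_0$, and we may fix $\rho_0$ as small as we please.

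Yet the fuel cannot stay bounded as $u\to0$. If it did, a subsequence of the maneuvers would converge to one with no drift and a nonzero rotation, which Theorem 1 forbids.

How much fuel is really needed?

## VI. Solution to the fuel "paradox"

Equation (20) was derived with $\rho_0$ fixed. If the boosts shrink too quickly as $N$ grows, condition (16) fails, and we must take account of the bound (5) at unphysical throttle settings.

Let $\ell=\ln(1/\delta)\to\infty$. Fix $k>0$ and a small $\epsilon>0$, and set

$$L^2=\frac{k\,\ell}{\ln\ell},\qquad \nu\sim\frac{2(1\mp\epsilon)\,\ell}{\ln\ell},\qquad \xi=\frac{L\lambda}\nu .\tag{21}$$

We use the upper sign to bound the rotation obtainable with fuel $L$, and the lower sign to construct a maneuver. Both arguments involve the function

$$\Phi(\xi)=\mathrm{Re}\sqrt{1+\xi^2}+\ln\bigg|\frac{\xi}{1+\sqrt{1+\xi^2}}\bigg| ,$$

with the principal square root. It is harmonic away from the origin and the two cuts $\xi=\pm is$, $s\ge1$. It vanishes on the cuts, and equals $|\mathrm{Re}\,\xi|+O(1)$ at infinity.

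For real $\xi=1/\sinh s>0$ we have $\Phi=\coth s-s$, which increases with $\xi$ and is negative at $\xi=\frac12$. Let $\tau=1.19967\ldots$ be the positive solution of $\coth\tau=\tau$, and let $\Phi_+=\max(\Phi,0)$. Then

$$K\equiv\int_0^\infty\Phi_+\frac{d\xi}{\xi^3}=\int_0^\tau(\coth s-s)\sinh s\cosh s\,ds=\frac{\tau^3}{4(\tau^2-1)} .\tag{22}$$

In both arguments $F$ will tend to zero uniformly on the complex disk $|x|\le4$. Since $F(0)=0$, Cauchy's estimates then make the part $|y|\le2$ of (11) negligible, and

$$\Theta_F(1)=\frac2\pi\int_{\sqrt2}^\infty\frac{\ln[1+F(\lambda^2)]}{\lambda(\lambda^2-1)}\,d\lambda+\frac2\pi\int_{\sqrt2}^\infty\frac{\ln[1+F(-\lambda^2)]}{\lambda(\lambda^2+1)}\,d\lambda+o(1).\tag{23}$$

First take any maneuver with fuel at most $L$ that meets the tolerance. In the $\lambda$-plane, $\ln|F|\le-\ell$ on $[-1,1]$. By (5), $\ln|F|\le L^2$ on the ellipse with foci $\pm1$ whose semi-axes sum to $L$. The unit disk lies inside the confocal ellipse whose semi-axes sum to 3. The logarithm of this sum is harmonic off $[-1,1]$, so the maximum principle gives

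$$\ln|F|\le-\ell+(\ell+L^2)\frac{\ln3}{\ln L}=-\ell\,[1+o(1)]\qquad(|\lambda|\le1).$$

On $|\lambda|=1$, by comparison,

$$\nu\Phi=\nu\,[\ln(L/\nu)+O(1)]=-(1-\epsilon)\,\ell\,[1+o(1)].$$

Consider $\ln|F|-\nu\Phi$ in the region outside the unit disk and off the cuts. It is subharmonic, and by (5) it is bounded above. It is nonpositive on the cuts, where $|F|\le1$, and for large $\ell$ it is also nonpositive on the circle. The Phragmén–Lindelöf principle gives

$$|F(\lambda^2)|\le e^{\nu\Phi(\xi)}\qquad(|\lambda|\ge1).\tag{24}$$

In particular, $F\to0$ uniformly for $|\lambda|\le2$, so (23) applies. Its second integral is nonpositive, by (5). In the first, the range $\xi\le\frac12$ contributes $O(e^{\nu\Phi(1/2)})=o(1)$. In the remaining range $\lambda\ge\nu/2L\to\infty$, and $\ln(1+F)\le\nu\Phi_++\ln2$. Theorem 1 now gives

$$\theta\le\frac{2KL^2}{\pi\nu}+o(1)=\frac{Kk}{\pi(1-\epsilon)}+o(1),\tag{25}$$

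uniformly over all such maneuvers. Since $\epsilon$ is arbitrary, the angle $\theta$ is out of reach for large $\ell$ if $k<\pi\theta/K$.

For the converse, take the lower sign in (21), with $\nu=2n$ and $n$ odd. For even $N$, define

$$F_N=\frac12\bigg[\frac1\pi\int_0^\pi(C+S\cos\phi)^N\cos n\phi\,d\phi\bigg]^2 .$$

Only odd powers of $S$ survive the integration, so the bracket is $CS$ times a real polynomial in $S^2$. When $-1\le S^2\le0$, we have $|C+S\cos\phi|\le1$, and so $F_N\ge-\frac12$. Hence $F_N$ is admissible.

Realize it by (7), with rapidity $\lambda L/N$, and let $N\to\infty$ along a convergent subsequence. Since $(C+S\cos\phi)^N\to e^{(\lambda L/2)\cos\phi}$, we obtain a general maneuver with fuel at most $L$ and drift

$$F(\lambda^2)=\tfrac12I_n^2(n\xi),\qquad F(-\lambda^2)=-\tfrac12J_n^2(n\xi),\tag{26}$$

where $I_n$ and $J_n$ are Bessel functions. By Theorem 1 we may take this maneuver to be planar, with accumulated angle $\Theta_F$.

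We use three standard estimates,¹⁶ the first for complex $z$ and the others for $\xi>0$:

$$|I_n(z)|\le\Big(\frac{e|z|}{2n}\Big)^ne^{|z|^2/4n},\qquad |J_n(n\xi)|\le\min\Big\{1,\Big(\frac{e\xi}2\Big)^n\Big\},\qquad \frac{\ln I_n(n\xi)}n\to\Phi(\xi).$$

The first gives, for $|\lambda|\le2$,

$$\ln|F|\le2n\,[\ln(L/n)+O(1)]=-(1+\epsilon)\,\ell\,[1+o(1)].$$

So the tolerance is met for large $\ell$, and (23) applies. The second estimate bounds the second integral in (23) by $O((e/4)^{2n})+O(L^2/\nu^2)=o(1)$, on splitting it at $\xi=\frac12$. The third, with Fatou's lemma applied to the first integral, gives

$$\Theta_F(1)\ge\frac{Kk}{\pi(1+\epsilon)}-o(1).$$

If $k>\pi\theta/K$, this exceeds $\theta$ for small $\epsilon$ and large $\ell$. The accumulated angle then equals $\theta$ at some $\lambda_1<1$. Multiplying the thrust program by $\lambda_1$ gives the required maneuver, with less fuel and no more drift. Since $\ell\sim2\ln(1/u)$, we have proved our final result.

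**Theorem 3.** *For each $0<\theta\le\pi$, the least fuel over all maneuvers, planar or not, satisfies*

$$L_{\min}^2(\theta,u)\sim\frac{8\pi(\tau^2-1)}{\tau^3}\;\theta\;\frac{\ln(1/u)}{\ln\ln(1/u)}\qquad(u\to0),\tag{27}$$

*where $\coth\tau=\tau$. The numerical coefficient is $6.393\ldots$*

## VII. Conclusions

The connection between drift and rotation noticed in Ref. 1 can be made exact for every maneuver. The drift fixes the angles of the fixed-axis rotations that make up the Thomas rotation. Their sum is a dispersion integral, which a planar maneuver attains, so leaving the plane never increases the largest rotation available for a given drift.

With a single throttle, a rotation cannot be free of drift, but the drift can be made very small. An odd number of equal boosts suppresses it at best exponentially, by (14). An even number suppresses it at the faster rate (20). The fuel required grows more slowly than $\sqrt{\ln(1/u)}$, by (27).

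Two questions remain open. Condition (16) is sufficient for the Zolotarev maneuver to be optimal, but we have not found the largest tolerance for which it remains so. Also, (27) gives only the leading term, and we have not determined the least fuel at a fixed tolerance.

### References

1. J. P. Costella, B. H. J. McKellar, A. A. Rawlinson, and G. J. Stephenson, Jr., "The Thomas rotation," Am. J. Phys. **69**, 837–847 (2001); arXiv:hep-ph/0102244.
2. C. J. McKinstrie and M. V. Kozlov, "How to calculate the Wigner angle," arXiv:2607.21724 (2026).
3. D. Giulini, "Reconsidering velocity addition/subtraction in special relativity," arXiv:2501.03149 (2025).
4. P. K. Aravind, "The Wigner angle as an anholonomy in rapidity space," Am. J. Phys. **65**, 634–636 (1997); J. A. Rhodes and M. D. Semon, "Relativistic velocity space, Wigner rotation, and Thomas precession," Am. J. Phys. **72**, 943–960 (2004).
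5. V. Berestovskii and I. Zubareva, "Sub-Riemannian distance on the Lie group $SO_0(2,1)$," arXiv:1507.05554 (2015).
6. G. H. Low, T. J. Yoder, and I. L. Chuang, "Methodology of resonant equiangular composite quantum gates," Phys. Rev. X **6**, 041067 (2016).
7. Z. M. Rossi, V. M. Bastidas, W. J. Munro, and I. L. Chuang, "Quantum signal processing with continuous variables," arXiv:2304.14383 (2023).
8. N. V. Vitanov, "Arbitrarily accurate narrowband composite pulse sequences," Phys. Rev. A **84**, 065404 (2011); T. J. Yoder, G. H. Low, and I. L. Chuang, "Fixed-point quantum search with an optimal number of queries," Phys. Rev. Lett. **113**, 210501 (2014).
9. I. Niven, "Equations in quaternions," Am. Math. Monthly **48**, 654–661 (1941).
10. G. Gentili and I. Vignozzi, "The Weierstrass factorization theorem for slice regular functions over the quaternions," Ann. Global Anal. Geom. **40**, 435–466 (2011).
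11. G. Hegedüs, J. Schicho, and H.-P. Schröcker, "Factorization of rational curves in the Study quadric," Mech. Mach. Theory **69**, 142–152 (2013).
12. H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, New York, 1945).
13. R. P. Boas, *Entire Functions* (Academic, New York, 1954), Chaps. 1–3.
14. T. J. Rivlin, *Chebyshev Polynomials*, 2nd ed. (Wiley, New York, 1990), Sec. 2.7.
15. S. Bernstein, "Sur les polynomes orthogonaux relatifs à un segment fini," J. Math. Pures Appl. **9**, 127–177 (1930); N. I. Achieser, *Theory of Approximation* (Ungar, New York, 1956).
16. F. W. J. Olver *et al.*, eds., *NIST Handbook of Mathematical Functions* (Cambridge Univ. Press, Cambridge, 2010), Secs. 10.14, 10.25, and 10.41.
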